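\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hphi}{\hat\phi}
\newcommand{\hX}{\hat X}
\newcommand{\tX}{\widetilde X}
\newcommand{\tx}{\tilde x}
\newcommand{\Cbar}{\overline C}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
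\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the remodeling conjecture]{A short proof of the remodeling conjecture for toric Calabi-Yau 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, Secondary 14J33}

\begin{abstract}
The Remodeling Conjecture of Bouchard-Klemm-Mari\~no-Pasquetti, proved by Fang, Liu and Zong, says that topological recursion on the mirror curve computes the open and closed Gromov-Witten invariants of a semi-projective toric Calabi-Yau 3-orbifold. We give a short proof of this theorem, in all genera and in both sectors. It rests on one elementary identity: the function $-\log Y$ on the mirror curve is obtained from the $I$-function by substituting a derivative for $1/z$. The Laplace transform, the Taylor coefficients and the periods of this identity give the $R$-matrix, the disk potential and the normalization on $A$-cycles.
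\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}
The mirror of a toric Calabi-Yau 3-fold $\cX$ can be reduced to a family of curves $C_q\subset(\bC^*)^2$. Following Mari\~no \cite{Ma}, Bouchard-Klemm-Mari\~no-Pasquetti (BKMP) \cite{BKMP1,BKMP2} predicted that the Eynard-Orantin recursion \cite{EO07} on $C_q$ produces the Gromov-Witten (GW) potentials of $\cX$ in every genus. Eynard and Orantin treated smooth $\cX$ in \cite{EO15}. Fang, Liu and Zong proved the conjecture for $[\bC^3/G]$ in \cite{FLZa} and for all semi-projective toric Calabi-Yau 3-orbifolds in \cite{FLZ}. To our knowledge theirs is the only proof in this generality. The later extensions to descendants \cite{FLYZ1} and to several branes \cite{FLYZ2} take its central comparison as an input.

The proof in \cite{FLZ} writes both sides as sums over the same graphs, and the work lies in matching the weights. This takes four separate arguments.
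\begin{enumerate}
\item Quantum cohomology and its pairing are identified with the Jacobian ring of a 3-dimensional Landau-Ginzburg model, whose oscillatory integrals are then reduced to the curve.
\item The mirror map is recognized as a set of periods, using the Hori-Vafa mirror, the Picard-Fuchs system and the stacky Picard group.
\item The differentials on $C_q$ are degenerated to a nodal curve, where the $R$-matrix is taken from \cite{FLZa}.
\item The leaves are matched by the disk mirror theorem of \cite{FLT}.
\end{enumerate}
We keep the two graph sums and replace these four arguments by one identity.

\subsection{Statement of the main result and outline of the proof}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold. Fix an outer Aganagic-Vafa brane, on a leg whose isotropy group has any order $\fm\geq1$. Fix a framing $f\in\bZ$ which is \emph{generic}, meaning that the framing torus has no zero tangent weight at any torus fixed point of $\cX$. The potentials $F$ and $\check F$ are defined in Sections \ref{sec:A} and \ref{sec:B}. The following are Theorems 7.5, 7.6, 7.9 and 7.10 of \cite{FLZ}.

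\begin{theorem}[open string sector]\label{thm:open}
For all $g\geq0$ and $n\geq1$, under the open-closed mirror map,
\[
\check F_{g,n}(q;\hX_1,\dots,\hX_n)=(-1)^{g-1+n}F_{g,n}(\tau;\tX_1,\dots,\tX_n).
\]
\end{theorem}

\begin{theorem}[free energies]\label{thm:closed}
Under the closed mirror map, $F_g=(-1)^{g-1}\check F_g$ for $g>1$, $dF_1=d\check F_1$, and the third derivatives of $F_0$ and $-\check F_0$ in $\tau$ agree.
\end{theorem}

Besides the localization formula that defines the open invariants, we quote three general theorems, all of which are also quoted in \cite{FLZ}: the genus zero mirror theorem (Theorem \ref{thm:IJ}), Givental's formula (Theorem \ref{thm:Giv}), and the graph sum for topological recursion (Theorem \ref{thm:DOSS}). The first two say nothing about the mirror curve, and the third says nothing about GW theory. We use no theorem proved in \cite{FLZ} or \cite{FLZa}.

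Put $y=-\log Y$, $x=-\log(XY^f)$ and $\pa=-d/dx$. Near each vertex of the toric graph, $C_q$ is a perturbation of a curve $Z_1+Z_2+Z_3=0$. Lagrange's formula expands $y$ in this perturbation, with coefficients $g_v$ indexed by lattice vectors. They satisfy
\[
g_{v+b_{i_j}}=(w_j\pa-v_j)\,g_v ,
\]
which is the recursion for the coefficients of the $I$-function, with $\pa$ in place of $1/z$. Hence a linear functional that turns $\pa$ into a scalar $s$ turns $y$ into the $I$-function at $z=1/s$. We use three such functionals:
\begin{itemize}
\item the Laplace transform at a zero of $dx$, for which $s=1/z$;
\item the coefficient of $\hX^d$ at a puncture, for which $s=d$;
\item the period along an $A$-cycle, for which $s=0$.
\end{itemize}
The third shows that the second derivatives of $y\,dx$ in flat coordinates are normalized differentials of the second kind. The first two then identify the $R$-matrices and the leaves.

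\subsection{Some remarks}
\begin{itemize}
\item The plan of comparing two graph sums is from \cite{EO15,FLZa,FLZ}. The use of derivatives of $y\,dx$ to produce the normalized differentials is from \cite{FLZa} and \cite[\S6.1]{FLZ}. Oscillatory integrals on the mirror curve are evaluated by Gamma functions in \cite{FLZa}, and are related to the $J$-function in \cite{FLYZ1}; this is the closest precedent for Section \ref{sec:Laplace}. Disk potentials are computed from the $J$-function at $z=1/d$ in \cite{GZ,FL,FLT}. Hypergeometric expansions of algebraic functions go back to Mellin \cite{Me}; see also \cite{St}. Our contribution is to derive the whole comparison from the single recursion above, working on the curve throughout.
\item Genericity of $f$ is assumed in \cite[\S4.6]{FLZ} as well, and cannot simply be dropped. For $\cX=\bC^3$ and $f=0$ the form $dx$ has no zeros, so $\check F_{1,1}=0$, while $F_{1,1}=\tX/24+\cdots$.
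\end{itemize}

\subsection{Overview of the paper}
Sections \ref{sec:geom} and \ref{sec:A} set up the A-model. Section \ref{sec:curve} proves the identity and applies the three functionals. Section \ref{sec:B} recalls the B-model, and Section \ref{sec:proof} proves the two theorems.

\section{A-model Geometry}\label{sec:geom}

\subsection{The fan and the framed brane}
Let $N=\bZ^3$, and call the last coordinate $|v|$ of $v\in N$ its \emph{height}. The fan $\Sigma$ of $\cX$ is the cone over a regular lattice triangulation of a polygon $P$ placed at height one. Let $b_i=(m_i,n_i,1)$, $1\leq i\leq\fp+3$, be the lattice points of $P$, the first $\fp'+3$ being the vertices of the triangulation.

Let $\si$ be a 3-cone, with generators $b_{i_1},b_{i_2},b_{i_3}$ in counterclockwise order. Let $I_\si$ be the set of the other $\fp$ indices. When $\si$ is understood, we write
\[
v=\sum_{j=1}^3v_jb_{i_j},\qquad \{v\}=\sum_{j=1}^3\{v_j\}b_{i_j}\qquad(v\in N,\ v_j\in\bQ),
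\]
where $\{v_j\}$ is the fractional part. The vectors $\{v\}$ form the set $\Bx(\si)$, which represents the isotropy group $G_\si=N/\bigoplus_j\bZ b_{i_j}$. The age of $h\in\Bx(\si)$ is its height $|h|\in\{0,1,2\}$.

The brane singles out a cone $\si_0$, with generators
\[
b_1=(\fr,-\fs,1),\qquad b_2=(0,\fm,1),\qquad b_3=(0,0,1),
\]
whose edge $b_2b_3$ lies on the boundary of $P$. We set the equivariant parameters of the Calabi-Yau 2-torus equal to $(1,f)$. The tangent weights $w_j=w_j(\si)$ at the fixed point $\si$ are then given by
\[
(1,f,0)=\sum_jw_jb_{i_j},\qquad\text{so that}\quad w_1+w_2+w_3=0 .
\]
At $\si_0$ we have $w_1=1/\fr$ and $w_2=(\fs+\fr f)/\fr\fm$.

\emph{Until Section \ref{sec:limit}, $f$ is an irrational real number.} Then no $w_j(\si)$ is zero, and equivariant GW invariants have no pole at $(1,f)$. Generic integer framings are reached by a limit.

\subsection{Extended K\"ahler parameters}
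Let $\mathbb L\subset\bZ^{\fp+3}$ be the lattice of relations among the $b_i$, with coordinate functions $D_i$. As in \cite[\S3.1]{Ir} and \cite[\S3.9]{FLZ}, choose a basis $H_1,\dots,H_\fp$ of $\mathbb L^\vee_\bQ$ such that $H_a$ is a nef divisor class for $a\leq\fp'$, $H_a=D_{a+3}$ for $a>\fp'$, and
\[
H_a=\sum_{i\in I_\si}s^\si_{ai}D_i\quad\text{with }s^\si_{ai}\in\bZ_{\geq0},\quad\text{for every }\si .
\]
Put $a_i^\si=\prod_aq_a^{s^\si_{ai}}$ for $i\in I_\si$, and $a_i^\si=1$ otherwise. For $i\in I_\si$ this monomial vanishes at $q=0$. Write $a_i=a_i^{\si_0}$.

\subsection{Equivariant Chen-Ruan cohomology}
Let $\cH$ be the equivariant Chen-Ruan cohomology of $\cX$ at $(1,f)$, with pairing $(\ ,\ )$. By localization it is a direct sum of Frobenius algebras indexed by $\si$. The summand $\si$ has basis $\one_{\si,h}$, $h\in\Bx(\si)$, with
\[
\one_{\si,h}\one_{\si,h'}=\prod_jw_j^{\lfloor h_j+h'_j\rfloor}\,\one_{\si,\{h+h'\}},\qquad
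(\one_{\si,h},1)=\frac{\delta_{h,0}}{|G_\si|w_1w_2w_3}.
\]
Its idempotents correspond to the $|G_\si|$ homomorphisms $\chi:N\to\bC^*$ with $\chi(b_{i_j})=w_j$. We use Greek letters $\al=(\si,\chi)$ for these pairs. The idempotent rescaled to unit length, $\hphi^0_\al$, lies in the summand $\si$ and satisfies
\begin{equation}\label{eq:phi0}
(\one_{\si,h},\hphi^0_\al)=\Delta_\si^{-1/2}\chi(h),\qquad \Delta_\si=|G_\si|^2w_1w_2w_3 .
\end{equation}

We also regard $H_a$ as an element of $\cH$. For $a\leq\fp'$ it is the equivariant lift that vanishes at $\si_0$. For $a>\fp'$ it is the unit of the twisted sector $b_{a+3}$. We put $H_0=1$. The $i$-th toric divisor restricts at $\si$ to $w_j$ if $i=i_j$, and to $0$ otherwise. Therefore
\begin{equation}\label{eq:lambda}
\lambda_\si:=\sum_{a\leq\fp'}H_a|_\si\log q_a=\sum_jw_j\log a_{i_j}.
\end{equation}

\begin{lemma}\label{lem:span}
The products $H_aH_b$, $0\leq a,b\leq\fp$, span $\cH$.
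\end{lemma}
\begin{proof}
By \cite{BCS,JT}, the non-equivariant Chen-Ruan ring is spanned by classes $[v]$ of degree $2|v|$, indexed by the lattice points of the support of $\Sigma$, and $[v][v']=[v+v']$ when $v,v'$ lie in a common cone. A lattice triangle can be cut into unimodular triangles, so the ring is generated in degree 2. It vanishes above degree 4, because $\cX$ is non-compact and each twisted sector is a curve of age 1 or a point of age at most 2. So the products span it. Since there is no odd cohomology, their equivariant lifts span the equivariant ring.
\end{proof}

\section{A-model Topological Strings}\label{sec:A}

\subsection{The $S$-operator and the mirror theorem}
Let $\tau=\sum_{a=1}^\fp\tau_aH_a$ and $\tau'=\sum_{a=1}^{\fp'}\tau_aH_a$. Let $\LL\cdots\RR_{g,n}$ be the equivariant descendant correlators at $\tau$, with Novikov variables set to 1, and let $F_g=\LL\ \RR_{g,0}$. The quantum product is $\star$. Define $S$ and $J$ by
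\[
(c,S(z)c')=(c,c')+\LL c,\tfrac{c'}{z-\psi}\RR_{0,2},\qquad (J(z),c)=(1,S(z)c).
\]
Write $J=\sum J_{\si,h}\one_{\si,h}$. Put $\pa_a=\pa/\pa\tau_a$ for $a\geq1$, and let $\pa_0$ act on A-model quantities as multiplication by $1/z$. Each $\mu=S(z)c$ solves the quantum differential equation $z\pa_a\mu=H_a\star\mu$. Every solution satisfies
\begin{equation}\label{eq:QDE}
z^2\pa_a\pa_b(1,\mu)=(H_a\star H_b,\mu),\qquad 0\leq a,b\leq\fp .
\end{equation}

Fix $\si$. For $v\in N$ define $P_v(s)=P_v^+(s)/P_v^-(s)$ by
\[
P_v^+(s)=\prod_j\prod_{0\leq c<v_j}(w_js-c),\qquad P_v^-(s)=\prod_j\prod_{v_j\leq c<0}(w_js-c),
\]
where $c$ runs over $v_j+\bZ$. Thus $P_h=1$ for $h\in\Bx(\si)$, and $P_{v+b_{i_j}}=(w_js-v_j)P_v$. For $r\in\bZ_{\geq0}^{I_\si}$ put $v(r)=\sum r_ib_i$ and $a^r/r!=\prod(a_i^\si)^{r_i}/r_i!$. The $I$-function of \cite{CCIT} has components
\begin{equation}\label{eq:I}
I_{\si,h}(q,z)=e^{\lambda_\si/z}\,z^{-|h|}\sum_{\{v(r)\}=h}\frac{a^r}{r!}\,P_{v(r)}(1/z).
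\end{equation}
This is the usual sum over degrees $\be$, restricted to the fixed point $\si$. The degrees that survive are those with $\langle D_i,\be\rangle=r_i$ for $i\in I_\si$, and then $\langle D_{i_j},\be\rangle=-v(r)_j$.

The mirror map is defined by the expansion
\begin{equation}\label{eq:mm}
I=1+\frac{A(q)\cdot1+\tau(q)}{z}+O(z^{-2}),\qquad \tX=e^{A(q)}\hX .
\end{equation}
These series converge near $q=0$ \cite{Ir}. We have $A=O(q)$, and $\tau_a=\log q_a+O(q)$ for $a\leq\fp'$. The functions $e^{\tau_a}$ ($a\leq\fp'$) and $\tau_a$ ($a>\fp'$) vanish at $q=0$ and are local coordinates there. We use them to regard GW potentials as formal series in $q$.

\begin{theorem}[\cite{CCIT,CCK}]\label{thm:IJ}
$J(\tau(q),z)=e^{-A(q)/z}I(q,z)$.
\end{theorem}

By the divisor equation, $S=S_0e^{\tau'/z}$, where $S_0=1+O(q)$ is a power series in $q$. By \eqref{eq:QDE}, Lemma \ref{lem:span} and Theorem \ref{thm:IJ}, the coefficients of $S_0$ are rational functions of $z$. On the summand $\si_0$ they are regular at $z=1/d$ for all integers $d\geq1$. Indeed $P_v^-(d)\neq0$ there, since $w_1>0$ and $w_2,w_3$ are irrational.

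\subsection{The $R$-matrix and the A-model graph sum}\label{sec:graph}
Let $R_{\al\be}(z)$ be a matrix of power series with $R(0)=1$ and $R(-z)^TR(z)=1$. Let $t_\be(z)$ be power series with $t_\be(0)\neq0$. Define
\[
\langle(\al_1,k_1),\dots,(\al_n,k_n)\rangle^{R,t}_g
\]
as the following sum over connected stable graphs of genus $g$, each weighted by $1/|\mathrm{Aut}|$. A graph has $n$ ordered legs and any number of unordered dilaton leaves. A vertex of genus $g'$ and valence $n'$ carries a label $\be$ and contributes $t_\be(0)^{2-2g'-n'}\int_{\overline{\mathcal M}_{g',n'}}$. The integrand is the product of
\begin{align*}
&\psi^{k_j}R_{\al_j\be}(-\psi)&&\text{for the $j$-th leg},\\
&\psi\,\big(t_\be(0)-t_\be(-\psi)\big)&&\text{for a dilaton leaf},\\
&\frac{\delta_{\be\be'}-\sum_\gamma R_{\gamma\be}(-\psi)R_{\gamma\be'}(-\psi')}{\psi+\psi'}&&\text{for an edge}.
\end{align*}
Multiplying $t$ by a constant $c$ multiplies the sum by $c^{2-2g-n}$.

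Let $\hphi_\al$ be the normalized idempotents of $\star$, which reduce to $\hphi_\al^0$ at $q=0$. Put $\Delta_\al=(1,\hphi_\al)^{-2}$. The canonical coordinates $u_\al$ are determined by $H_a\star\hphi_\al=(\pa_au_\al)\hphi_\al$ for $a\geq1$ and $u_\al=\tau'|_\si+O(q)$. With $B_k$ the Bernoulli polynomials, set
\[
E_v(z)=\exp\Big(-\sum_{j=1}^3\sum_{k\geq1}\frac{B_{k+1}(v_j)}{k(k+1)}\Big(\frac z{w_j}\Big)^k\Big).
\]

The next theorem is Givental's formula \cite{Gi} in the orbifold form given by Zong \cite{Zo}. It comes from Teleman's classification \cite{Te} and Tseng's quantum Riemann-Roch theorem \cite{Ts}; see also \cite{BCR}.

\begin{theorem}\label{thm:Giv}
There is $R(z)\in\mathrm{End}(\cH)[[q,z]]$ with $R(0)=1$ and $R^*(-z)R(z)=1$, such that the following hold. Put $R_{\al\be}=(\hphi_\al,R\hphi_\be)$ and $t_\be=(1,R\hphi_\be)$.
\begin{enumerate}
\item[(a)] Each $\mu_\al=R(z)\hphi_\al e^{u_\al/z}$ solves the quantum differential equation.
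\item[(b)] At $q=0$, $R(z)\one_{\si,h}=E_h(-z)^{-1}\one_{\si,h}$.
\item[(c)] For $2g-2+n>0$, the genus $g$ ancestor correlator at $\tau$ with insertions $\hphi_{\al_j}\bar\psi^{k_j}$ equals $\langle(\al_1,k_1),\dots,(\al_n,k_n)\rangle^{R,t}_g$.
\item[(d)] $dF_1=\sum_\al\big(\frac1{48}d\log\Delta_\al+\frac12R'_{\al\al}(0)\,du_\al\big)$.
\end{enumerate}
\end{theorem}

By the descendant-ancestor relation \cite{Gi,Zo} and the dilaton equation, (c) gives
\begin{gather}
\LL\tfrac{c_1}{1-d_1\psi},\dots,\tfrac{c_n}{1-d_n\psi}\RR_{g,n}
=\sum_{\al_j,k_j}\langle(\al_1,k_1),\dots\rangle^{R,t}_g\prod_jd_j^{k_j}\big(\hphi_{\al_j},S(1/d_j)c_j\big),\label{eq:desc}\\
(2g-2)F_g=\sum_\al t_\al(0)\langle(\al,1)\rangle_g^{R,t}\qquad(g>1).\label{eq:dil}
\end{gather}

\begin{lemma}\label{lem:JR}
Expand the coefficients of $J$ at $z=0$. Then for $\al=(\si,\chi)$,
\[
t_\al(z)e^{u_\al/z}=\Delta_\si^{-1/2}\sum_{h\in\Bx(\si)}\chi(h)E_h(z)J_{\si,h}(z).
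\]
\end{lemma}
\begin{proof}
By (a), $S^{-1}\mu_\al$ is killed by $\pa_1,\dots,\pa_\fp$. Its part in the summand $\si'$ is $e^{(\tau'|_\si-\tau'|_{\si'})/z}$ times a power series over $\bC((z))$ in $e^{\tau_a}$ ($a\leq\fp'$) and $\tau_a$ ($a>\fp'$). The derivatives with $a>\fp'$ show that the second group of variables is absent. A positive integer plus a multiple of $1/z$ is never zero, so the first group is absent too. Only the constant term remains, and $\mu_\al=S\,R|_{q=0}\,\hphi^0_\al$. Now pair with $1$. By (b) the adjoint of $R|_{q=0}$ multiplies $\one_{\si,h}$ by $E_h(z)$, and \eqref{eq:phi0} finishes the proof.
\end{proof}

\subsection{Open-closed Gromov-Witten invariants}
In this subsection $\si=\si_0$. For $0\leq\ell<\fm$, $d\geq1$ and $v\in N$, put
\begin{equation}\label{eq:kappa}
\kappa_{\ell,d}(v)=\frac{e^{\pi\ii(2\ell+1)(dw_3-v_3)}\,\Gamma(v_3-dw_3)}{\fm\,\Gamma(dw_1-v_1+1)\,\Gamma(dw_2-v_2+1)}
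\end{equation}
if $dw_1-v_1\in\bZ$, and $\kappa_{\ell,d}(v)=0$ otherwise. Define the disk class $\cD_{\ell,d}\in\cH$ by
\[
(\one_{\si,h},\cD_{\ell,d})=-\delta_{\si,\si_0}\,d^{\,1-|h|}\kappa_{\ell,d}(h).
\]
Open GW invariants are defined by torus localization \cite[\S3]{FLT}, which gives
\begin{equation}\label{eq:Fgn}
F_{g,n}^{\ell_1,\dots,\ell_n}=\sum_{d_1,\dots,d_n\geq1}\LL\tfrac{\cD_{\ell_1,d_1}}{1-d_1\psi},\dots,\tfrac{\cD_{\ell_n,d_n}}{1-d_n\psi}\RR_{g,n}\,\tX_1^{d_1}\cdots\tX_n^{d_n}.
\end{equation}
With the usual degree zero terms included, the two unstable correlators are
\begin{equation}\label{eq:unst}
\LL\tfrac{c}{1-d\psi}\RR_{0,1}=\frac{(1,S(1/d)c)}{d^2},\qquad
\LL\tfrac{c}{1-d\psi},\tfrac{c'}{1-d'\psi}\RR_{0,2}=\frac{(S(1/d)c,S(1/d')c')}{d+d'}.
\end{equation}
For an integer framing, each coefficient of \eqref{eq:Fgn} is to be restricted to the framing torus. That is, we take its limit as $f$ tends to that integer.

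The potential $F_{g,n}$ of \cite[\S3.13]{FLZ} takes values in $H^*_{\mathrm{CR}}(\mathcal B\mu_\fm)^{\otimes n}$. The series \eqref{eq:Fgn} are its components in the basis of idempotents $e_\ell$. Indeed, \eqref{eq:kappa} is obtained from the disk function $\Phi_0^h$ given there by substituting $\one'_{k/\fm}=\sum_\ell e^{2\pi\ii k\ell/\fm}e_\ell$.

\section{Geometry of the Mirror Curve}\label{sec:curve}

\subsection{The mirror curve and its pieces}
The mirror curve is
\[
C_q=\Big\{(X,Y)\in(\bC^*)^2:\ \sum_ia_iX^{m_i}Y^{n_i}=0\Big\},
\]
where $q$ is small and $q_a\neq0$ for $a\leq\fp'$. Let $\Cbar_q$ be its closure in the toric surface of $P$. We put
\[
y=-\log Y,\qquad x=-\log X-f\log Y=-\log\hX,\qquad \tx=x-A(q)=-\log\tX .
\]
Let $\pa=-d/dx$ be the derivative along the curve. On 1-forms it acts by $\pa\theta=-d(\theta/dx)$. \emph{On the curve, $\pa_a$ for $a\geq1$ is always taken at fixed $\tx$, and $\pa_0=\pa$.}

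Fix $\si$ and branches of $\log q_a$ for $a\leq\fp'$. Let $L:N\to\bC$ be linear with $L(b_{i_j})=\log a_{i_j}$. Put $X_\si=e^{L(1,0,0)}X$ and $Y_\si=e^{L(0,1,0)}Y$. For $v=(m,n,k)$ put $Z^v=X_\si^mY_\si^n$, and write $Z_j=Z^{b_{i_j}}$. Since $a_ie^{-L(b_i)}=a_i^\si$, the equation of $C_q$ becomes
\begin{equation}\label{eq:chart}
K+\sum_{i\in I_\si}a_i^\si Z^{b_i}=0,\qquad K=Z_1+Z_2+Z_3 .
\end{equation}
Define $x_\si,y_\si$ from $X_\si,Y_\si$ as above. Then $x_\si=x-\lambda_\si$ by \eqref{eq:lambda}, and $y_\si-y$ depends only on $q$.

At $q=0$, \eqref{eq:chart} is the curve $C_\si=\{K=0\}$. With $U=Z_1/Z_3$ and $V=Z_2/Z_3$, it is a Galois cover of the pair of pants $U+V+1=0$. The Galois group is $G_\si^*=\mathrm{Hom}(G_\si,\bC^*)$. We have
\begin{equation}\label{eq:UV}
dx=-w_1\frac{dU}U-w_2\frac{dV}V,\qquad dx\wedge dy=\frac{dU\wedge dV}{|G_\si|\,UV}.
\end{equation}
So on $C_\si$ the form $dx$ has a nonzero residue at every puncture. It has $|G_\si|$ simple zeros, which lie over $(U,V)=(w_1/w_3,w_2/w_3)$. We label them $p_\al$, $\al=(\si,\chi)$, by requiring $Z^v(p_\al)=\chi(v)$ for $|v|=0$.

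We recall the standard picture of $C_q$ for small $q$ (cf.\ \cite{Mi}). Suppose that at some point of the torus the monomials with indices in a set $\mathcal I$ are all within a fixed factor of the largest one. Choose $\si$ containing $\sum_{i\in\mathcal I}b_i$. In the chart \eqref{eq:chart}, the product of these monomials is at most $\prod_{i\in\mathcal I}|a_i^\si|\cdot\max_j|Z_j|^{|\mathcal I|}$ in absolute value. So for small $q$ they are all among $Z_1,Z_2,Z_3$. Thus $C_q$ is everywhere close to some $C_\si$ or to the zero set of a binomial. It follows that $\Cbar_q$ is smooth, meets the toric boundary transversally, and is the union of
\begin{itemize}
\item one piece for each $\si$, close to $C_\si$ with discs around the punctures removed;
\item annuli, which join the pieces of adjacent cones;
\item discs around the punctures of $C_q$.
\end{itemize}
Its genus $\fg$ and number of punctures $\fn$ are the numbers of interior and boundary lattice points of $P$. The form $dx$ has $2\fg-2+\fn$ zeros, and this number is $\sum_\si|G_\si|$ by Pick's formula. So the zeros of $dx$ are exactly the deformations of the points $p_\al$, which we still call $p_\al$.

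\subsection{$A$-cycles}
Say that a function or a class on $C_\si$ has \emph{type} $h\in\Bx(\si)$ if each $\gamma\in G_\si^*$ multiplies it by $\gamma(h)$. Let $\Lambda_\si\subset H_1(C_\si;\bC)$ be the annihilator of the cohomology classes whose type has age 2. A small loop around a puncture is preserved by one of the elements $h\mapsto e^{2\pi\ii h_j}$ of $G_\si^*$. If $|h|=2$ then no $h_j$ is zero. Hence $\Lambda_\si$ contains all these loops.

Let $\Lambda\subset H_1(\Cbar_q;\bC)$ be the span of the images of the $\Lambda_\si$. It is Lagrangian. To see this, let $W$ be the span of the core circles of the annuli, so that $W^\perp/W=\bigoplus_\si H_1(\Cbar_\si)$. A type $h$ with some $h_j=0$ does not occur in $H^1(\Cbar_\si)$, because the corresponding cyclic cover of $\mathbb P^1$ has at most two branch points. On the remaining types the intersection form pairs $h$ with $\{-h\}$, which exchanges the ages 1 and 2.

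The $A$-cycles chosen in \cite[\S5.9]{FLZ} are combinations of loops around punctures of the $C_\si$ and of eigencycles dual to types of age 1. They lie in $\Lambda$, and therefore span it.

\subsection{The Lagrange expansion}
Fix $\si$, and in this subsection write $x,y$ for $x_\si,y_\si$. Away from the zeros of $dx$, the curve $C_\si$ is locally a graph $y=y_0(x)$. Put $g_0=y_0$, and for $v\in N$ of height $k\geq1$ put
\[
g_v=(-1)^k(k-1)!\Res_{y=y_0(x)}\frac{Z^v}{K^k}\,dy
=(-1)^k\Big(\frac1{K_y}\frac{\pa}{\pa y}\Big)^{k-1}\frac{Z^v}{K_y}\Big|_{C_\si},
\]
where $K_y=\pa K/\pa y$ and $x$ is held fixed. This is a rational function on $C_\si$, of type $\{v\}$.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item[(a)] For small $a_i^\si$, the curve \eqref{eq:chart} is given at fixed $x$ by
\[
y=\sum_r\frac{a^r}{r!}\,g_{v(r)},
\]
uniformly on compact subsets of $C_\si\setminus\{dx=0\}$.
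\item[(b)] For $|v|\geq1$ we have $g_{v+b_{i_j}}=(w_j\pa-v_j)g_v$. The same holds for $v=0$ up to an additive constant.
\item[(c)] For $|v|=1$, writing $U^{v_1}V^{v_2}$ for $Z^v/Z_3$,
\[
g_v\,dx=-\frac{U^{v_1}V^{v_2}\,dU}{|G_\si|\,UV}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $K'=\sum_{i\in I_\si}a_i^\si Z^{b_i}$. Integrating over a small circle around $y_0(x)$, we get
\[
y(x)-y_0(x)=\frac1{2\pi\ii}\oint y\,d\log\Big(1+\frac{K'}K\Big)=\sum_{k\geq1}\frac{(-1)^k}k\Res_{y=y_0}\Big(\frac{K'}K\Big)^kdy .
\]
Now expand $(K')^k$ by the multinomial theorem.

(b) Let $\xi_j$ be the invariant vector field on the torus with $\xi_jZ^v=v_jZ^v$ for all $v$ of height zero. Since $\xi_jx=-w_j$, we have $\xi_j=-w_j\,\pa/\pa x+c_j\,\pa/\pa y$ for a constant $c_j$. For $k=|v|\geq1$,
\[
\xi_j\frac{Z^v}{K^k}=v_j\frac{Z^v}{K^k}-k\frac{Z^{v+b_{i_j}}}{K^{k+1}} .
\]
Multiply by $(-1)^k(k-1)!$ and take the residue in $y$. The term with $\pa/\pa y$ drops out, leaving $w_j\pa g_v=v_jg_v+g_{v+b_{i_j}}$.

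For $v=0$, note that along $C_\si$ we have $\xi_j=w_j\pa+(c_j-w_j\pa y_0)\,\pa/\pa y$ and $\xi_j(K/Z_3)=Z_j/Z_3$. The tangent field $\pa$ kills $K/Z_3$, so $g_{b_{i_j}}=-Z_j/K_y=w_j\pa y_0-c_j$.

(c) We have $g_v=-Z^v/K_y$. Taking the residue of $dx\wedge dy/(U+V+1)$ along $C_\si$ in the two coordinate systems of \eqref{eq:UV} gives $Z_3\,dx/K_y=dU/(|G_\si|UV)$.
\end{proof}

Use (b) to raise both $v$ and $\{v\}$ to their coordinatewise maximum. For $|v|\geq1$ this gives
\begin{equation}\label{eq:key}
P_v^-(\pa)\,g_v=P_v^+(\pa)\,g_{\{v\}}+\text{constant},
\end{equation}
and the constant is zero if $\{v\}\neq0$. Together with (a) and \eqref{eq:I}, this is the identity announced in the introduction.

\subsection{The Laplace transform}\label{sec:Laplace}
Near $p_\al$ choose a coordinate $\zeta=\zeta_\al$ with $x=x(p_\al)+\zeta^2/2$. For a meromorphic form near $p_\al$, define
\[
\Big\langle\sum_kc_k\zeta^kd\zeta\Big\rangle_\al=\sum_kc_{2k}\,(2k-1)!!\,(-z)^k ,
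\]
where $(2k-1)!!$ is extended to $k<0$ by its recursion. This is the formal Gaussian integral against $e^{\zeta^2/2z}$. We have $\langle dx\rangle_\al=0$ and $z\langle d\zeta/\zeta^2\rangle_\al=1$, and
\begin{equation}\label{eq:parts}
\langle\pa g\,dx\rangle_\al=-\langle dg\rangle_\al=z^{-1}\langle g\,dx\rangle_\al .
\end{equation}
Suppose the curve and $g$ depend on a parameter $\epsilon$, and let $u=x(p_\al)$. Then $\pa_\epsilon|_x=\pa_\epsilon|_\zeta+(\pa_\epsilon u)\pa$, so \eqref{eq:parts} gives
\begin{equation}\label{eq:param}
\pa_\epsilon\big(e^{u/z}\langle g\,dx\rangle_\al\big)=e^{u/z}\big\langle(\pa_\epsilon|_xg)\,dx\big\rangle_\al .
\end{equation}
On $C_q$ put
\[
\check t_\al(z)=-\langle dy\rangle_\al=z^{-1}\langle y\,dx\rangle_\al,\qquad
\check u_\al=\tx(p_\al)-x_\si(p_\al)|_{q=0}.
\]
By \eqref{eq:chart}, the coefficients of $\check t_\al$ are holomorphic at $q=0$, and $\check u_\al=\lambda_\si+O(q)$.

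\begin{proposition}\label{prop:Laplace}
For a suitable sign of $\zeta_\al$, we have $\check t_\al=\ii\,t_\al$ and $\check u_\al=u_\al$.
\end{proposition}
\begin{proof}
We first show that on $C_\si$, for $v=0$ and for $|v|\geq1$,
\begin{equation}\label{eq:Beta}
z^{-1}\langle g_v\,dx\rangle_\al=\ii\,\Delta_\si^{-1/2}\chi(v)\,z^{-|v|}E_v(z).
\end{equation}
When $b_{i_j}$ is added to $v$, both sides are multiplied by the nonzero factor $w_j/z-v_j$. On the left this is Proposition \ref{prop:key}(b) with \eqref{eq:parts}. On the right it follows from $B_{k+1}(c+1)-B_{k+1}(c)=(k+1)c^k$. So we may assume $|v|=1$.

At $p_\al$ we have $d^2x/dU^2=-w_3^3/(w_1w_2)$. By Proposition \ref{prop:key}(c),
\[
\frac{g_v\,dx}{d\zeta}(p_\al)=c\,\chi(v),\qquad c=-\frac{w_3}{|G_\si|w_1w_2}\frac{dU}{d\zeta}(p_\al),\qquad c^2=-\frac1{\Delta_\si}.
\]
Choose the sign of $\zeta$ so that $c=\ii\,\Delta_\si^{-1/2}$. Then the leading terms in \eqref{eq:Beta} agree.

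Two of the $w_j$ have the same sign, and after a cyclic permutation we may assume they are $w_1,w_2$. Then $p_\al$ lies on a lift of the interval $U=-\rho$, $0<\rho<1$. Let $z\to0$ with $-w_1/z>0$. Up to a constant and a factor $e^{\mathrm{const}/z}$, the integral of $e^{x/z}g_v\,dx$ over this lift is
\[
\int_0^1\rho^{v_1-w_1/z-1}(1-\rho)^{v_2-w_2/z-1}d\rho=\frac{\Gamma(v_1-w_1/z)\,\Gamma(v_2-w_2/z)}{\Gamma(1-v_3+w_3/z)} .
\]
Divide each side by its leading asymptotic term. By Laplace's method, the left side then has the expansion $\langle g_v\,dx\rangle_\al/(c\,\chi(v))$. The right side has the expansion $E_v(z)$, by Stirling's series
\[
\Gamma(T+b)\sim\sqrt{2\pi}\,T^{T+b-1/2}e^{-T}\exp\sum_{k\geq1}\frac{(-1)^{k+1}B_{k+1}(b)}{k(k+1)T^k}
\]
and the symmetry $B_{k+1}(1-b)=(-1)^{k+1}B_{k+1}(b)$. This proves \eqref{eq:Beta}.

By the same recursion, the right side of \eqref{eq:Beta} is $P_v(1/z)$ times its value at $\{v\}$. Now expand in the $a_i^\si$, using \eqref{eq:param} at fixed $x_\si$ and Proposition \ref{prop:key}(a). Since $\tx=x_\si+\lambda_\si-A$, we obtain
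\begin{align*}
\check t_\al e^{\check u_\al/z}&=e^{(\lambda_\si-A)/z}\sum_r\frac{a^r}{r!}\,z^{-1}\langle g_{v(r)}\,dx\rangle_\al\\
&=\ii\,\Delta_\si^{-1/2}\sum_h\chi(h)E_h(z)\,e^{-A/z}I_{\si,h}=\ii\,t_\al e^{u_\al/z}.
\end{align*}
The last step is Theorem \ref{thm:IJ} with Lemma \ref{lem:JR}. Both $\check t_\al$ and $t_\al$ are units of $\bC[[q,z]]$, and $\check u_\al-u_\al=O(q)$. So $e^{(\check u_\al-u_\al)/z}$ contains no negative power of $z$, which forces $\check u_\al=u_\al$.
\end{proof}

\subsection{The expansion at the brane}
The edge $b_2b_3$ gives $\fm$ punctures $\bar p_\ell$ of $C_q$. At $\bar p_\ell$ we have $X=0$, and we take the branch $\log Y=\pi\ii(2\ell+1)/\fm+O(q)$. Then $\hX=XY^f$ is a local coordinate at $\bar p_\ell$, and $y$ is holomorphic in $(\hX,q)$.

\begin{proposition}\label{prop:disk}
Near $\bar p_\ell$,
\[
y=y(\bar p_\ell)-\sum_{d\geq1}\frac1d\,\big(1,S(1/d)\cD_{\ell,d}\big)\,\tX^d .
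\]
\end{proposition}
\begin{proof}
Take $\si=\si_0$, so that $\lambda_\si=0$. We claim that the Laurent coefficient $[\hX^d]g_v$ equals $\kappa_{\ell,d}(v)$ for $v=0$ and for $|v|\geq1$. Since $\pa=\hX\,d/d\hX$, adding $b_j$ to $v$ multiplies both sides by $dw_j-v_j$. This factor is nonzero for $j=2$, so we may assume $|v|=1$.

Use the local coordinate $T=XY^{-\fs/\fr}$. Then $U=T^\fr$, $V=e^{\pi\ii(2\ell+1)}(1+T^\fr)$ and $\hX=U^{w_1}V^{w_2}$. Put $k=dw_1-v_1$. Since $|G_\si|=\fr\fm$, Proposition \ref{prop:key}(c) gives
\[
[\hX^d]g_v=-\Res_{T=0}\hX^{-d}g_v\,dx=\frac1\fm\Res_{T=0}T^{-\fr k}V^{v_2-dw_2-1}\frac{dT}T .
\]
This vanishes unless $k\in\bZ_{\geq0}$. In that case it equals
\[
\frac1\fm\,e^{\pi\ii(2\ell+1)(v_2-dw_2-1)}\binom{v_2-dw_2-1}k=\kappa_{\ell,d}(v),
\]
because $k+dw_2-v_2+1=v_3-dw_3$. The claim follows.

We have $\kappa_{\ell,d}(v)=P_v(d)\,\kappa_{\ell,d}(\{v\})$. Apply Proposition \ref{prop:key}(a) on a small circle around the puncture. With \eqref{eq:I} this gives $-d\,[\hX^d]y=(I(q,1/d),\cD_{\ell,d})$. Passing from $\hX$ to $\tX$ multiplies this by $e^{-dA}$, which turns $I$ into $J$.
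\end{proof}

\subsection{Periods and differentials of the second kind}
Different branches of $\tx$ or $y$ differ by constants that do not depend on $q$. So each $\pa_ay$ is single-valued on $C_q$.

\begin{proposition}\label{prop:period}
For $0\leq a,b\leq\fp$ there is a function $c_{ab}(q)$ such that
\[
\eta_{ab}=(\pa_a\pa_by-c_{ab})\,dx
\]
is holomorphic on $\Cbar_q$ except for poles of order at most two, without residue, at the points $p_\al$, and has zero periods on $\Lambda$.
\end{proposition}
\begin{proof}
Near $p_\al$ we have $\pa_a=\pa_a|_\zeta+(\pa_a\check u_\al)\pa$ for $a\geq1$. So $\pa_a\pa_by\,dx$ is a holomorphic form plus the differential of a function with at most a simple pole.

Near a puncture where $dx$ has residue $\nu$, the function $e^{\tx/\nu}$ is a local coordinate. There $y$ is a constant multiple of $\tx$ plus a holomorphic function of this coordinate and of $q$. So $\pa_a\pa_by\,dx$ has at most a simple pole.

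We turn to the periods. If $a$ or $b$ is zero, then $\pa_a\pa_by\,dx$ is exact and we take $c_{ab}=0$. Assume $a,b\geq1$. Represent a class of $\Lambda_\si$ by a cycle that avoids the zeros of $dx$. After applying the isotypic projectors of $G_\si^*$, we may assume that every form whose type has age 2 integrates to zero on it. Transport the cycle to $C_q$ at fixed $x_\si$. The periods $\oint dx$ and $\oint dy$ do not depend on $q$.

Multiply \eqref{eq:key} by $dx$ and integrate. We have $\oint\pa g\,dx=0$ for single-valued $g$, and $\oint\pa y_0\,dx=-\oint dy$. Also $P_v^-(0)\neq0$, and $P_v^+(0)=0$ if $\{v\}=0$ and $|v|\geq1$. Hence for $|v|\geq1$,
\[
\oint g_v\,dx=\begin{cases}P_v(0)\oint g_h\,dx,&\{v\}=h\neq0,\\[2pt]-P_v'(0)\oint dy+c_v\oint dx,&\{v\}=0,\end{cases}
\]
with $c_v$ independent of the cycle. The same numbers appear in the coefficient of $1/z$ in \eqref{eq:I}. Comparing with \eqref{eq:mm}, we have
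\[
\sum_{\{v(r)\}=h}\frac{a^r}{r!}P_{v(r)}(0)=\tau_h\quad(|h|=1),\qquad
\sum_{\{v(r)\}=0}\frac{a^r}{r!}P'_{v(r)}(0)=A+\tau'|_\si-\lambda_\si=:\mu .
\]
Here $\tau_h$ is the coordinate $\tau_e$ for which $h=b_{e+3}$. So Proposition \ref{prop:key}(a) gives
\[
\oint(y-y_0)\,dx=\sum_{|h|=1}\tau_h\oint g_h\,dx-\mu\oint dy+c_\si(q)\oint dx,
\]
with $c_\si$ independent of the cycle. In this formula $x_\si$ is held fixed. As $x_\si=\tx+\mu-\tau'|_\si$, differentiating at fixed $\tx$ adds the term $\pa_a(\mu-\tau'|_\si)\oint dy$, and $\mu$ cancels:
\[
\oint\pa_ay\,dx=\sum_{|h|=1}(\pa_a\tau_h)\oint g_h\,dx-(\pa_a\tau'|_\si)\oint dy+(\pa_ac_\si)\oint dx .
\]
The first two terms are constants. Therefore $\oint\pa_a\pa_by\,dx=(\pa_a\pa_bc_\si)\oint dx$ on $\Lambda_\si$.

If $\si$ and $\si'$ are adjacent, the core circle of an annulus between them lies in both $\Lambda_\si$ and $\Lambda_{\si'}$, and $\oint dx\neq0$ on it. So $c_{ab}=\pa_a\pa_bc_\si$ does not depend on $\si$, and $\eta_{ab}$ has zero periods on every $\Lambda_\si$. These cycles include the loops around the punctures of $C_q$, so $\eta_{ab}$ has no poles there.
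\end{proof}

By \eqref{eq:parts} and \eqref{eq:param}, Proposition \ref{prop:Laplace}, and \eqref{eq:QDE} applied to $\mu_\be$,
\begin{equation}\label{eq:etaR}
z\langle\eta_{ab}\rangle_\be=e^{-u_\be/z}z^2\pa_a\pa_b\big(\check t_\be e^{u_\be/z}\big)=\ii\,(H_a\star H_b,R(z)\hphi_\be).
\end{equation}
The coefficients of the left side are holomorphic at $q=0$, and \eqref{eq:etaR} gives their Taylor series.

\begin{corollary}\label{cor:theta}
No nonzero holomorphic form on $\Cbar_q$ has zero periods on $\Lambda$. For each $\al$ there is a unique form $\theta_\al$ with zero periods on $\Lambda$ whose only singularity is the polar part $d\zeta_\al/\zeta_\al^2$ at $p_\al$. Moreover
\begin{equation}\label{eq:etatheta}
\eta_{ab}=\ii\sum_\al(H_a\star H_b,\hphi_\al)\,\theta_\al .
\end{equation}
\end{corollary}
\begin{proof}
Setting $z=0$ in \eqref{eq:etaR} shows that the polar part of $\eta_{ab}$ at $p_\al$ has coefficient $\ii(H_a\star H_b,\hphi_\al)$. This matrix is holomorphic at $q=0$, and by Lemma \ref{lem:span} its rank there is $\dim\cH$. So suitable combinations of the $\eta_{ab}$ provide forms $\theta_\al$.

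Let $\omega$ be holomorphic with zero periods on $\Lambda$. Since $\Lambda$ is Lagrangian, the cup product of $\omega$ and $\theta_\al$ is zero. By the reciprocity law, $\omega(p_\al)=0$. Then $\omega$ has $2\fg-2+\fn>2\fg-2$ zeros, so $\omega=0$. Uniqueness and \eqref{eq:etatheta} follow.
\end{proof}

\section{B-model Topological Strings}\label{sec:B}

\subsection{The recursion and the B-model potentials}
By Corollary \ref{cor:theta} there is a unique fundamental bidifferential $B$ on $\Cbar_q$ with zero periods on $\Lambda$. It does not depend on $f$, and $\theta_\al=\Res_{p\to p_\al}B(\cdot,p)/\zeta_\al(p)$. Let $p\mapsto\bar p$ be the local involution $\zeta\mapsto-\zeta$. The recursion of \cite{EO07} starts from $\omega_{0,2}=B$ and sets
\begin{multline*}
\omega_{g,n+1}(p_0,p_{\mathcal I})=\sum_\al\Res_{p\to p_\al}\frac{\int_{\bar p}^pB(p_0,\cdot)}{2(y(p)-y(\bar p))\,dx(p)}\\
\times\Big(\omega_{g-1,n+2}(p,\bar p,p_{\mathcal I})+\sum\omega_{g_1,|\mathcal I_1|+1}(p,p_{\mathcal I_1})\,\omega_{g_2,|\mathcal I_2|+1}(\bar p,p_{\mathcal I_2})\Big).
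\end{multline*}
The inner sum is over $g_1+g_2=g$ and $\mathcal I_1\sqcup\mathcal I_2=\mathcal I=\{1,\dots,n\}$, omitting terms with $\omega_{0,1}$.

The open potential $\check F_{g,n}$ has components
\[
\check F_{g,n}^{\ell_1,\dots,\ell_n}=\int_0^{\hX_1}\!\cdots\int_0^{\hX_n}\omega_{g,n},
\]
where the $j$-th integral starts at $\bar p_{\ell_j}$. For $(g,n)=(0,1)$ the integrand is $(y-y(\bar p_\ell))\,dx$. For $(0,2)$ it is $B-\delta_{\ell_1\ell_2}\,d\hX_1d\hX_2/(\hX_1-\hX_2)^2$.

Let $\Phi=y\,dx$, let $\widetilde\Phi$ be a local primitive of $\Phi$, and let $y'_\al=(dy/d\zeta)(p_\al)=-\check t_\al(0)$. The free energies are given by
\begin{align*}
\check F_g&=\frac1{2-2g}\sum_\al\Res_{p_\al}\widetilde\Phi\,\omega_{g,1}\qquad(g>1),\\
d\check F_1&=-\frac12\sum_\al\Big(\Res_{p\to p_\al}\frac{B(p,\bar p)}{dx(p)}\Big)d\check u_\al-\frac1{24}\sum_\al d\log y'_\al,\\
\pa_a\pa_b\pa_c\check F_0&=-\sum_\al\Res_{p_\al}\frac{\pa_a\Phi\,\pa_b\Phi\,\pa_c\Phi}{dx\,dy}\qquad(1\leq a,b,c\leq\fp).
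\end{align*}
The first term of $d\check F_1$ comes from the Bergman tau function. The last line is the special geometry formula used in \cite[\S7.4]{FLZ}. It is the triple $B$-period of $\omega_{0,3}=-\sum_\al\Res_{p_\al}BBB/(dx\,dy)$.

\begin{remark}
Two conventions deserve mention. First, reversing the path in the recursion kernel multiplies $\omega_{g,n}$ by $(-1)^n$. The reversed path is the one displayed in \cite[\S6.3]{FLZ}, but the graph sum and the theorems there correspond to ours. Second, in genus 0 and 1 we use the flat coordinate $\tx$. Taking the critical values of $x$ in $\check F_1$ instead amounts to replacing $\tau$ by $\tau+A(q)\cdot1$ on the A-side, and gives an equivalent statement.
\end{remark}

\subsection{The B-model graph sum}
The following theorem holds for any local spectral curve on which $dx$ has simple zeros and $dy$ does not vanish at them.

\begin{theorem}[\cite{Ey}, {\cite[Theorem 3.7]{DOSS}}]\label{thm:DOSS}
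For $2g-2+n>0$, the form $\omega_{g,n}(p_1,\dots,p_n)$ is the sum over the graphs of Section \ref{sec:graph} with the following weights. Vertices and dilaton leaves are as there, with $\check t$ in place of $t$. The $j$-th leg has weight $\langle B(p_j,\cdot)\rangle_\be$ at $z=-\psi$. An edge has as weight the transform $\langle\ \rangle_\be\otimes\langle\ \rangle_{\be'}$ of $B-\delta_{\be\be'}\,d\zeta\,d\zeta'/(\zeta-\zeta')^2$ at $(z,z')=(-\psi,-\psi')$.
\end{theorem}

Put $\check R_{\al\be}(z)=z\langle\theta_\al\rangle_\be$. The next lemma is known (see \cite{Ey,DNOPS} and \cite[\S6.3]{FLZ}), and we include a proof. Let $\pa^{(j)}$ denote $\pa$ acting in the $j$-th variable.

\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{eq:BB}
(\pa^{(1)}+\pa^{(2)})B=\sum_\al\theta_\al\otimes\theta_\al ,
\end{equation}
and for $2g-2+n>0$,
\begin{equation}\label{eq:Bsum}
\omega_{g,n}=\sum_{\al_j,k_j}\langle(\al_1,k_1),\dots,(\al_n,k_n)\rangle_g^{\check R,\check t}\ \prod_j\pa^{k_j}\theta_{\al_j}(p_j).
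\end{equation}
\end{lemma}
\begin{proof}
Fix a general point $p_2$ and view the left side of \eqref{eq:BB} as a form in $p_1$. It has no pole at $p_2$, since $\pa^{(1)}+\pa^{(2)}$ kills $dx_1dx_2/(x_1-x_2)^2$. The vector field $\pa$ is regular away from the $p_\al$, and the polar part at $p_\al$ is $\theta_\al(p_2)\,d\zeta/\zeta^2$. The periods on $\Lambda$ vanish. This proves \eqref{eq:BB}.

Transform \eqref{eq:BB} in the second variable. By \eqref{eq:parts},
\[
(1+z\pa)\langle B(p,\cdot)\rangle_\be=\sum_\al\theta_\al(p)\check R_{\al\be}(z).
\]
So a leg has weight $\sum_{\al,k}\psi^k\check R_{\al\be}(-\psi)\,\pa^k\theta_\al$. Next, $\pa^{(1)}+\pa^{(2)}$ sends $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ to $d\zeta\,d\zeta'/(\zeta\zeta')^2$. Transforming in both variables, we find that $z+z'$ times the edge weight is $\sum_\gamma\check R_{\gamma\be}(z)\check R_{\gamma\be'}(z')-\delta_{\be\be'}$. These are the weights in \eqref{eq:Bsum}.
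\end{proof}

\section{All Genus Mirror Symmetry}\label{sec:proof}

\subsection{Identification of the $R$-matrices and the leaves}

\begin{proposition}\label{prop:match}
We have $\check R_{\al\be}=R_{\al\be}$. Near $\bar p_\ell$,
\begin{equation}\label{eq:leaf}
\int_0^{\hX}\pa^k\theta_\al=-\ii\sum_{d\geq1}d^k\big(\hphi_\al,S(1/d)\cD_{\ell,d}\big)\tX^d .
\end{equation}
All the B-model quantities here are holomorphic at $q=0$.
\end{proposition}
\begin{proof}
Substituting \eqref{eq:etatheta} in \eqref{eq:etaR} gives
\[
\sum_\al(H_a\star H_b,\hphi_\al)\check R_{\al\be}=\sum_\al(H_a\star H_b,\hphi_\al)R_{\al\be}.
\]
Next apply $\pa_a\pa_b$ to Proposition \ref{prop:disk}, and use \eqref{eq:QDE} at $z=1/d$. Since $dx=-d\tX/\tX$ and $\eta_{ab}$ is regular at $\bar p_\ell$, we get
\[
\int_0^{\hX}\eta_{ab}=\sum_{d\geq1}\big(H_a\star H_b,S(1/d)\cD_{\ell,d}\big)\tX^d ,
\]
and we substitute \eqref{eq:etatheta} here too. In both identities we can cancel the matrix $(H_a\star H_b,\hphi_\al)$, which is holomorphic and of rank $\dim\cH$ at $q=0$. This gives $\check R=R$, the case $k=0$ of \eqref{eq:leaf}, and the holomorphy. The case of general $k$ follows from $\pa=\tX\,d/d\tX$.
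\end{proof}

\subsection{The open string sector}
We prove Theorem \ref{thm:open} for irrational $f$.

Suppose $2g-2+n>0$. We have $\check R=R$ and $\check t=\ii\,t$, so each graph sum in \eqref{eq:Bsum} is $(\ii)^{2-2g-n}$ times the corresponding one in \eqref{eq:desc}. Integrate \eqref{eq:Bsum} using \eqref{eq:leaf}, and compare with \eqref{eq:desc} and \eqref{eq:Fgn}. The result is
\[
\check F_{g,n}=(\ii)^{2-2g-n}(-\ii)^nF_{g,n}=(-1)^{g-1+n}F_{g,n}.
\]

For $(g,n)=(0,1)$, Proposition \ref{prop:disk} gives $\check F_{0,1}^\ell=\sum_dd^{-2}(1,S(1/d)\cD_{\ell,d})\tX^d$. This is $F_{0,1}^\ell$ by \eqref{eq:unst}.

For $(g,n)=(0,2)$, the subtracted double pole is killed by $\pa^{(1)}+\pa^{(2)}$. So \eqref{eq:BB} and \eqref{eq:leaf} give
\[
(\pa^{(1)}+\pa^{(2)})\check F_{0,2}^{\ell_1,\ell_2}=-\sum_{d_1,d_2\geq1}\big(S(1/d_1)\cD_{\ell_1,d_1},S(1/d_2)\cD_{\ell_2,d_2}\big)\tX_1^{d_1}\tX_2^{d_2}.
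\]
Dividing each coefficient by $d_1+d_2$ and using \eqref{eq:unst}, we get $\check F_{0,2}=-F_{0,2}$. \qed

\subsection{The free energies}
We prove Theorem \ref{thm:closed} for irrational $f$.

\subsubsection{The case $g>1$}
We claim that
\[
\sum_\be\Res_{p_\be}\widetilde\Phi\,\pa^k\theta_\al=\delta_{k,1}\,y'_\al .
\]
For $k=0$ this holds because $d\widetilde\Phi$ vanishes at $p_\al$. For $k\geq1$, integration by parts turns the left side into $(-1)^{k-1}\sum_\be\Res_{p_\be}(\pa^{k-1}y)\theta_\al$. This is $y'_\al$ if $k=1$. If $k\geq2$ it is zero by the residue theorem, since $\pa^{k-1}y$ is meromorphic on $\Cbar_q$ with poles only at the $p_\be$. Now \eqref{eq:Bsum} and \eqref{eq:dil} give
\[
(2-2g)\check F_g=-\sum_\al\check t_\al(0)\langle(\al,1)\rangle_g^{\check R,\check t}=-(\ii)^{2-2g}(2g-2)F_g .
\]
Hence $\check F_g=(-1)^{g-1}F_g$.

\subsubsection{The case $g=1$}
Let $B_{00}$ be the constant term of the regular part of $B/(d\zeta\,d\zeta')$ at $(p_\al,p_\al)$. Then $\Res_{p_\al}B(p,\bar p)/dx=-B_{00}$ and $\check R_{\al\al}'(0)=B_{00}$. By Proposition \ref{prop:Laplace}, $(y'_\al)^2=-1/\Delta_\al$ and $\check u_\al=u_\al$. So $d\check F_1$ is the expression in Theorem \ref{thm:Giv}(d).

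\subsubsection{The case $g=0$}
At $p_\al$ we have $\pa_a\Phi=-(\pa_au_\al)\,dy$. Therefore
\[
\pa_a\pa_b\pa_c\check F_0=\sum_\al(y'_\al)^2\,\pa_au_\al\,\pa_bu_\al\,\pa_cu_\al=-(H_a\star H_b,H_c)=-\pa_a\pa_b\pa_cF_0 .
\]
This completes the proof for irrational $f$. \qed

\subsection{Integer framings}\label{sec:limit}
Let $f_0$ be a generic integer. For $f$ near $f_0$ the weights $w_j(\si)$ stay away from zero. So $\check F_{g,n}$, $\check F_g$ ($g>1$), $\pa_a\check F_1$ and $\pa_a\pa_b\pa_c\check F_0$ are defined on a polydisc in $(q,\hX_j)$ that does not depend on $f$, away from the hyperplanes $q_a=0$ ($a\leq\fp'$). They are continuous in $f$. They are single-valued, because changing a branch of $\log q_a$ moves $C_\si$ by an element of $G_\si^*$, which preserves $\Lambda_\si$.

Their Laurent coefficients are Cauchy integrals over a fixed torus, and are therefore continuous in $f$. So are the coefficients of the mirror map. For irrational $f$ we have shown that no negative powers occur and that the coefficients are those of the A-model. Let $f\to f_0$ through irrational values. The A-model coefficients converge, their limits are by definition the invariants with framing $f_0$, and the identities persist. This proves Theorems \ref{thm:open} and \ref{thm:closed}. \qed

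\end{document}
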